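# Percolation and equidistribution from a single cell in cellular automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct, in every dimension, a reversible cellular automaton whose evolution from a single non-quiescent cell is equidistributed. That is, in any fixed finite window, every pattern over the full state set occurs with the limiting frequency it would have if the states were independent and uniform. In particular, a finite configuration can have a dense orbit. This answers Kari's questions on strongly universal pattern generators and on Ulam's pattern generation problem in dimensions two and higher. The main tool is a subcritical percolation estimate for the flow of information, proved by the dual assignment method of Gravner and Holroyd.

*AMS subject classifications:* 37B15, 60K35, 68Q80.

*Key words:* cellular automaton, equidistribution, percolation, reversibility, universal pattern generator.

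## 1. Introduction

Some cellular automata (CA) appear to manufacture randomness out of nothing. The best known is *Rule 30*, whose evolution from one occupied cell has a central column that passes many statistical tests [14]. It is natural to ask whether such an impression can be justified by a theorem, for any rule at all. An early form of the question is due to Ulam [12], who asked whether a finite initial pattern can generate all finite patterns.

Let $F$ be a CA on $\mathcal A^{\mathbb Z^d}$, where $\mathcal A$ is a finite set with at least two elements. We assume that a state $0\in\mathcal A$ is *quiescent*, meaning that $F$ fixes the all-$0$ configuration. A *seed* is a configuration $\xi_0$ with finitely many nonzero cells, and we write $\xi_t=F^t\xi_0$. A *pattern* is an element $u\in\mathcal A^B$ for some finite $B\subset\mathbb Z^d$. We consider three properties of the evolution, in increasing order of strength.

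(a) It is *universal* if every pattern has a translate that appears at some time.

(b) It is *strongly universal* if every pattern appears, in its own position, at some time. Equivalently, the orbit of $\xi_0$ is dense.

(c) It is *equidistributed* if, for every pattern $u\in\mathcal A^B$,
$$\lim_{T\to\infty}\frac1T\,\#\{0\le t<T:\ \xi_t|_B=u\}=|\mathcal A|^{-|B|}.$$

Kari [5] solved Ulam's problem for $d=1$. Multiplication by $3$ in base $6$ is a reversible CA, and its evolution from the number $1$ is universal. He conjectured that multiplication by $3/2$ gives a strongly universal evolution, which is a difficult assertion about the powers of $3/2$ (see [6, 7]). He also asked whether any strongly universal evolution exists, and whether a universal one exists for $d\ge2$ [5, 6]. To our knowledge, both questions have remained open. We answer them by establishing the strongest of the three properties.

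**Theorem 1.1 (Equidistribution from a single cell).** *For every $d\ge1$ there exist a reversible CA on $\mathbb Z^d$ and a seed with exactly one nonzero cell whose evolution is equidistributed.*

**Corollary 1.2 (Pattern generation).** *For every $d\ge1$, some reversible CA on $\mathbb Z^d$ has a seed with a dense orbit. In particular, universal evolutions exist in every dimension.*

Any finite piece of the future is determined by a finite piece of the present. Hence, in Theorem 1.1, every local space–time statistic has a time average equal to its expectation under a uniformly random initial configuration. In this sense the evolution is provably chaotic. Our rule is designed for the purpose and has a large state set. We do not settle Kari's conjecture about his particular rule, nor the problem for two states.

The main obstacle is that no state can be auxiliary. It is easy to program a CA to write all words over some of its states, using the other states for computation. In (a)–(c), however, the computing states must themselves appear in all arrangements. The evolution is therefore bound to contain many copies of the computing machine, intact or damaged, each acting on its surroundings. We make no attempt to describe what these copies do. Instead we prove that they are forgotten.

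Our rule belongs to a class that we call *keyed*, defined formally in the next section. Each cell has three registers. The *work* register can run a computation. The *cargo* and the *key* drift to the left, the key being faster. Wherever the key is nonzero, work and cargo are swapped, so that the computation is carried away. Thus information can avoid drifting left only along space–time paths on which many keys vanish. The following result says that such paths do not percolate.

**Theorem 1.3 (Subcriticality).** *Consider a keyed CA on the half-space $\{x_1<0\}$, with uniformly random cargo and keys entering through the boundary. Let $x$ be a cell with $x_1\ge-D$, and let $m\ge2D+2$. With probability at least $1-2^{-m}$, the state of $x$ at time $m$ is the same for all initial configurations.*

It follows that a window at distance $D$ from the boundary is nearly uniform whenever the last $O(D)$ inputs are nearly uniform, regardless of what happened earlier. This finite amount of randomness can be imitated by a sum of periodic signals with distinct prime periods. Our seed grows into a machine that builds sources of such signals behind a wall, lets them run for a long time, and then retreats to build more.

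We now turn to earlier work. The plan of the proof comes from Gravner and Holroyd [3], who used it to show that long random seeds produce order in certain nonlinear rules. They confine the flow of information to paths in an additive layer. They show that these paths die out by a *dual assignment*, which gives each point of a path a fresh random bit of its own. They then use periodicity to pass to finite seeds. We use the same three steps to prove disorder.

Convergence of time averages to the uniform measure is known for additive rules with random initial configurations [8]. Many other limit measures can be reached from random configurations by programmed rules whose auxiliary states die out [4]. Physically universal CA [10, 11] produce any given pattern from suitable incoming signals, but the initial configuration depends on the pattern. See [2] for recent conjectures on the patterns generated by *Rule 30*. We also use three classical devices: partitioned cells [9], a record of past moves to make a computation reversible [1], and the addition of key streams with coprime periods [13].

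Section 2 defines keyed rules. Section 3 gives the dual assignment, and Section 4 proves Theorem 1.3. Section 5 treats periodic input. Section 6 constructs the machine, and Section 7 proves Theorem 1.1.

## 2. Definitions and preliminary results

### 2.1. Basic conventions

We write a cell as $x=(x_1,y)\in\mathbb Z\times\mathbb Z^{d-1}$, and set $e=(1,0)$. *Left* and *right* refer to the coordinate $x_1$. A *line* is a set $\mathbb Z\times\{y\}$. A nearest-neighbor edge is *horizontal* if it lies in a line, and *transverse* otherwise. For $d=1$ there is one line and there are no transverse edges.

Register contents are added bitwise modulo $2$. Random variables are *uniformly random* if they are independent and uniform. The distance between two laws is total variation distance. Step $t$ of an evolution transforms $\xi_{t-1}$ into $\xi_t$.

### 2.2. Keyed rules

Fix $n=16d+8$ and an integer $N$, and let $K=\mathbb F_2^n$ and $W=\mathbb F_2^N$. The state of a cell $x$ is a triple
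$$(w(x),c(x),k(x))\in\mathcal A:=W\times W\times K,$$
whose entries are its *work*, *cargo* and *key*. A cell is *blank* if its work and cargo are both $0$.

The $N$ bits of an element of $W$ are divided into a *core* and $2d$ *ports*, one for each edge at the cell. Opposite ports have equally many bits. One core bit is the *wall bit*. To *exchange along an edge* is to swap the contents of the two ports of work registers that face each other across that edge.

A *keyed rule* is specified by a permutation $\pi$ of $W$ and maps $\gamma\colon W\to W$ and $\kappa\colon W\to K$. All three send $0$ to $0$, and $\kappa$ does not depend on the transverse ports. One step consists of the following operations, in order.

**(A)** Apply $\pi$ to every work register. Exchange along each horizontal edge $\{x-e,x\}$ for which the wall bit of $w(x)$ is $0$. Then add $\gamma(w(x))$ to $c(x)$, for every $x$.

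**(B)** Move every cargo three cells to the left, and every key five cells to the left.

**(C)** Call $x$ *calm* if $k(x)=0$. Exchange along each transverse edge whose endpoints are both calm. At each cell that is not calm, swap $w(x)$ with $c(x)$.

**(D)** Add $\kappa(w(x))+\kappa(c(x))$ to $k(x)$, for every $x$.

**Lemma 2.1 (Basic properties).** *Every keyed rule is a reversible CA with quiescent state $0$, and has the following properties.*

(i) *In one step, information crosses at most one transverse edge.*

(ii) *The work and cargo at $x$ just before* (C) *are determined by the work and cargo at $x-e,\dots,x+4e$ at the start of the step. From a seed supported at the origin, all cells with $x_1<-4t$ are blank throughout step $t$.*

(iii) *Operation* (C) *does not change $\kappa(w(x))+\kappa(c(x))$.*

*Proof.* Operation (B) is a shift. Each part of the other operations permutes the values of disjoint finite groups of bits, in a way determined by nearby bits that it does not change. So each has a local inverse. Claims (i) and (ii) follow directly from the definition. For (iii), note that (C) either swaps the two summands or changes only transverse ports. ∎

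Property (iii) is the reason that the cargo appears in (D). It prevents a key from influencing the amount added to it.

### 2.3. The driven half-space

Let $H=\{x:x_1<0\}$. The *driven system* is the same rule restricted to $H$, with two conventions. No exchange takes place along edges leaving $H$. In (B), the three cargo registers and five key registers vacated in each line are filled from outside. These values form the *input*. Thus each line receives $3N+5n$ input bits per step, and we call their positions the *channels* of the line.

**Lemma 2.2 (Stationarity).** *If the initial configuration and the input are together uniformly random, then the configuration is uniformly random at every time.*

*Proof.* Operations (A), (C) and (D) preserve the uniform measure, by their description in the previous proof. Operation (B) shifts uniformly random registers and appends fresh ones. ∎

## 3. Keys and randomness

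Define the *level* of a space–time point $(x,t)$ to be $x_1+5t$. A key carried by (B) keeps its line and its level. The next result is a nonlinear version of the dual assignment in [3, Proposition 4.2].

**Lemma 3.1 (Dual assignment).** *Run the driven system with uniformly random initial configuration and input. Let $(x^i,t_i)$ be finitely many points with $t_i\ge1$ and distinct levels. Then the keys at $x^i$ just before operation* (C) *of step $t_i$ are uniformly random.*

*Proof.* Traced back along its line and level, each key register originates in the initial configuration or in the input. Call its original value its *source*. Condition on all initial work and cargo and on all cargo input. The sources remain uniformly random.

We claim that the following hold in every step, at every point of level $\ell$.

1. The work and cargo just before (C) are functions of the sources of level less than $\ell$.
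2. The key, both before (C) and after (D), equals its source plus a function of the sources of level less than $\ell$.
3. At the end of the step, all three registers are functions of the sources of level at most $\ell$.

Statement 3 holds for the initial configuration, and we proceed by induction on $t$. By Lemma 2.1(ii), the registers in statement 1 are determined by the cargo input and by registers at time $t-1$ of level at most $\ell+4-5$. This gives statement 1. By Lemma 2.1(iii), the amount added to the key in (D) is a function of those same registers, which gives statement 2. Operations (C) and (D) act within a single level, which gives statement 3.

Now order the given points by level. By statement 2, the key at each point is its own source plus a function of lower sources, and the keys at earlier points do not involve this source. Hence each key is uniform conditionally on the earlier ones. ∎

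## 4. Subcritical percolation

We first show that a disagreement between two evolutions must arrive along a path of a particular type.

**Lemma 4.1 (Paths of influence).** *Let $\xi$ and $\xi'$ be evolutions of the driven system with the same input, and suppose that $\xi_m(x)\ne\xi'_m(x)$. Then there exist cells $x^0,\dots,x^m=x$ in $H$, with $\|x^t-x^{t-1}\|_\infty\le5$, and a set $S\subseteq\{1,\dots,m\}$, such that:*

(i) *for each $t\in S$, the cell $x^t$ is calm in step $t$ of $\xi$;*

(ii) *the points $(x^t,t)$, $t\in S$, have distinct levels;*

(iii) *$x_1^m-x_1^0\le2|S|-m+2$.*

*Proof.* We trace a differing register backward in time. Suppose that we have selected one at $x^t$ at the end of step $t$. We first select a register that differs just before (C).

If the selected register is a cargo or a key, then some register at $x^t$ differs just before (C), by Lemma 2.1(iii). Select it. Suppose instead that it is a work register.

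- If a key at $x^t$ or at a transverse neighbor differs just before (C), select that key.
- Otherwise, if $x^t$ is not calm, the cargo at $x^t$ differs just before (C). Select it.
- Otherwise $x^t$ is calm, and a work register at $x^t$ or at a transverse neighbor differs just before (C). Select it.

Next we trace the new register through (B) and (A), to a differing register at a cell $x^{t-1}$ at time $t-1$. This is possible because the inputs agree. Put $\Delta_t=x^t_1-x_1^{t-1}$.

- A key comes from a key, with $\Delta_t=-5$.
- A cargo comes from a cargo, with $\Delta_t=-3$, or from a work register, with $-4\le\Delta_t\le-2$.
- A work register comes from a work register, with $|\Delta_t|\le1$.

Call step $t$ *slow* in the last case. Let $S$ be the set of slow steps at whose end the selected register is a work register. By the selection rule, (i) holds. The level is nondecreasing along the path and strictly increases at each slow step, which gives (ii).

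For (iii), consider $\sum_t(\Delta_t+1)$. A slow step contributes at most $2$, and any other step contributes at most $0$. A slow step outside $S$ ends in a cargo or a key. Unless it is the last step, it is followed by a step with $\Delta\le-3$, which contributes at most $-2$. So the sum is at most $2|S|+2$. ∎

*Proof of Theorem 1.3.* Run $\xi$ from a uniformly random initial configuration, independent of the input. If the input does not determine the state of $x$ at time $m$, then some other initial configuration gives a state different from $\xi_m(x)$. Hence a path and a set $S$ as in Lemma 4.1 exist.

Since $x_1^0\le-1$ and $x_1^m\ge-D$, property (iii) gives $2|S|\ge m-D-1\ge m/2$. There are at most $11^{dm}$ choices of the path and $2^m$ choices of $S$. For each choice satisfying (ii), Lemma 3.1 shows that (i) has probability $2^{-n|S|}\le2^{-nm/4}$. The total probability is therefore at most
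$$\big(2\cdot11^d\cdot2^{-n/4}\big)^m\le2^{-m}.\qquad∎$$

The next statement is the form that we will use. It is important that nothing is assumed about the initial configuration.

**Corollary 4.2 (Nearly uniform input).** *Let $B\subset H$ be finite, with $x_1\ge-D$ on $B$, and let $m\ge2D+2$. Consider the input during steps $1,\dots,m$ in the lines within $\ell^\infty$-distance $m$ of $B$, and suppose that its law is within $\varepsilon$ of uniform. The initial configuration and the remaining input are arbitrary, and may depend on it. Then the law of $\xi_m|_B$ is within $\varepsilon+|B|2^{-m}$ of uniform.*

*Proof.* By Lemma 2.1(i), only the specified input $I$ affects $\xi_m|_B$. For $U\subseteq\mathcal A^B$, let $G_U$ be the set of values of $I$ for which $\xi_m|_B\in U$ for every initial configuration. By Lemma 2.2 and Theorem 1.3, a uniform $I$ lies in $G_U$ with probability at least $|U|/|\mathcal A|^{|B|}-|B|2^{-m}$. Under the given law, therefore,
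$$\mathbf P(\xi_m|_B\in U)\ge\mathbf P(I\in G_U)\ge\frac{|U|}{|\mathcal A|^{|B|}}-|B|2^{-m}-\varepsilon.$$
This holds for every $U$, which proves the claim. ∎

## 5. Periodic input

Fix a finite set of channels and an integer $m$, and let $M$ be $m$ times the number of channels. Assign to each channel a finite set of primes larger than $2m$ whose reciprocals sum to at least $M$, using disjoint sets for different channels. This is possible because $\sum_p1/p$ diverges. Give each assigned prime $p$ an arbitrary phase $\phi_p$. At time $t$, let each channel carry the bit
$$\sum_p\mathbf 1[t\equiv\phi_p\bmod p]\pmod2,\tag{5.1}$$
where the sum is over the primes of that channel. Let $\Pi$ be the product of all the assigned primes.

**Lemma 5.1 (Coprime periods).** *If $t$ is uniform on $\Pi$ consecutive integers, then the law of the $M$ bits carried at times $t-m+1,\dots,t$ is within $e^{-M}$ of uniform.*

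*Proof.* The residues of $t$ modulo the assigned primes are independent and uniform. Let $\chi$ be a nontrivial character of $\mathbb F_2^M$. If $\chi$ involves $h$ of the $m$ bits of a channel, then each prime $p$ of that channel contributes a factor $1-2h/p\in[0,1]$ to $\mathbf E\chi$. Some channel has $h\ge1$, so $|\mathbf E\chi|\le e^{-2M}$. By Fourier inversion, the distance from uniform is at most $2^Me^{-2M}\le e^{-M}$. ∎

## 6. The machine

We now choose $\pi$, $\gamma$ and $\kappa$. The work register is divided into fields, and an empty field is encoded by zeros.

- The core holds the wall bit, a *device* symbol, a *scratch* symbol, a *pendulum* bit, and a slot for the *head* of a Turing machine.
- Each port holds a slot for the head.
- Each horizontal port also holds a *record*, a pendulum bit, and a *feed* value in $K^5\times\mathbb F_2^3$.

Any remaining bits belong to the core and are unused. The permutation $\pi$ is the composition of three permutations $\pi_1,\pi_2,\pi_3$, applied in this order and defined below.

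### 6.1. Devices

The nonempty device symbols are the *taps* $T_0,\dots,T_4$, the *fence*, the *right post*, and the *left posts*. One bit of the device field, the *flag*, equals $1$ exactly for taps and the fence. Each left post has a *type*. This is either a standard basis vector of the feed space, or a standard basis vector of $W$ other than the one at the flag.

The map $\pi_1$ interchanges the records of the two horizontal ports, and likewise their feed values. It also interchanges their pendulum bits, with two exceptions. At a right post it leaves the pendulum bits alone. At a left post it instead interchanges the pendulum bits of the right port and the core.

The map $\pi_2$ acts only at a left post whose type is a feed vector and whose core pendulum bit is $1$. It adds the type to the feed in the left port.

Write the feed in the right port as $(f_0,\dots,f_4,g_0,g_1,g_2)$. We define $\kappa$ and $\gamma$ to be $0$ except in the following cases.

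- At the tap $T_i$, we set $\kappa=f_i$. If $i\le2$, we also set $\gamma$ equal to $g_i$ times the basis vector at the flag.
- At a fence, $\kappa$ is a fixed nonzero key.
- At a left post whose type lies in $W$ and whose core pendulum bit is $1$, we set $\gamma$ equal to the type.

In particular, $\kappa$ vanishes whenever the flag is $0$.

Here is how these devices behave among calm cells. Records and feed travel horizontally at unit speed, reversing only at walls. After the exchange in (A), the right port holds what has just arrived from the right, so taps read only left-moving feed.

A *pendulum* consists of a left post and a right post $\ell$ cells to its right. It is *started* by setting the core pendulum bit at the left post to $1$. This bit then takes $\ell$ steps to travel right, $\ell$ steps to return, and one step to re-enter the core. So the pendulum has period $2\ell+1$, and once per period it adds its type to the left-moving feed or to the cargo.

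Suppose that a line has taps $T_i$ at $x_1=a+i$ and running pendulums to their right. Cargo produced by the pendulums has flag $0$, so it generates no keys. It enters the half-space $\{x_1<a\}$ in one of three positions, determined by the location of the left post modulo $3$. The taps $T_0,T_1,T_2$ supply the flags of these three cargos in (A), just before (B) moves them across. The five taps also emit five keys in (D), and these are moved across in the next (B). Thus all cells with $x_1\ge a$ remain calm.

It follows that each pendulum sends one pulse per period into exactly one of the $3N+5n$ channels of $\{x_1<a\}$. Any channel can be selected by the choice of type and location. Pulses from different pendulums add modulo $2$.

### 6.2. The head

Fix a deterministic Turing machine with a $d$-dimensional tape. In one move it reads the scratch, device and wall fields of its cell and may rewrite them. It may also flip the core pendulum bit. It then enters a new state, which determines a step to a neighboring cell. We simulate a move in two CA steps, defining $\pi_3$ as follows.

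1. If all head slots are empty, do nothing.
2. If the only occupied head slot is in a port, and the record in the right port is empty, carry out the writing and flipping. Empty that head slot and put the new state in the core slot. Write in the record of the right port a nonempty note of the arrival port, the old state and the old symbols.
3. If the only occupied head slot is in the core, transfer the state to the port facing the cell to be visited.

Each case is injective, and the three images are disjoint. Extend this partial map arbitrarily to a permutation $\pi_3$ of $W$.

Records move right at unit speed, while the head has speed at most $1/2$. In our program the head never goes to the left of a wall that it has written, so no record meets a wall. Hence the record field is empty whenever case 2 requires it, and the simulation is faithful as long as the machine is undisturbed.

The program below involves $N$ only as a numerical parameter and through the list of device symbols. For large $N$, it can be carried out with at most $N^2$ states and symbols. All the fields then occupy $O(\log N)$ bits, so we may fix $N$ large enough that they fit in $W$. The seed is the head, in its initial state, in a port of the origin.

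### 6.3. The program

The machine works in stages $j=1,2,\dots$, with parameters defined recursively. Put $a_1=2$. Given $a_j>j$, let
$$m_j=2(a_j+j)+2,\qquad R_j=j+m_j+1.$$
The *inner lines* of stage $j$ are those with $\|y\|_\infty<R_j$, and its *rim lines* are those with $\|y\|_\infty=R_j$. For $d=1$ the only line is inner, and there are no rim lines.

Using a fixed greedy algorithm, assign primes as in Section 5 to all channels of the inner lines, with $m=m_j$. Let $M_j$ and $\Pi_j$ be the resulting values of $M$ and $\Pi$. The *layout* of stage $j$ consists of the following devices.

- Each inner line has taps $T_i$ at $x_1=a_j+i$. To their right it has disjoint pendulums, one for each prime $p$ assigned to a channel of the line. That pendulum has period $p$ and feeds that channel.
- Each rim line has fences at $x_1=a_j,\dots,a_j+4$.

Let $a_{j+1}$ be the first coordinate to the right of the whole layout. All these data are computable from $j$.

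The head first walks to $(a_1,0)$. During stage $j$ it stays in the region $\{x_1\ge a_j,\ \|y\|_\infty\le R_j\}$ and performs five tasks.

1. Write the layout. Let $\tau_j$ be the time at which this is finished.
2. Wait, ending at $(a_j,0)$.
3. Set the wall bit at $x_1=a_j$ in every inner line.
4. Start all pendulums of the layout.
5. Move to $(a_{j+1},0)$, carrying the number $j+1$ in the scratch field.

Tasks 3 and 4 are two sweeps through the layout. Their duration is bounded by a computable function of $j$, regardless of the length of the wait. Let $v_j$ be this bound plus $2a_{j+1}+m_j$. Writing $s_j$ for the time at which task 3 begins, we require the wait to be so long that
$$s_j\ge j\sum_{i\le j}(v_i+\Pi_i)\qquad\text{and}\qquad s_j\ge6\tau_j.\tag{6.1}$$

The machine can ensure both conditions by counting. The first bound is computable from $j$. For the second, a machine that never repeats a configuration has running time bounded by a computable function of $N$ and the number of cells visited. The head can bound this number by keeping a mark at the rightmost coordinate that it has reached.

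### 6.4. Confinement

Once the pendulums of stage $j$ are running, we lose all detailed control of the inner lines to the left of $a_j$. We must check that nothing produced there disturbs the machine. Let $t_j$ be the time at which stage $j$ starts its first pendulum. Set $t_0=0$ and $a_0=-\infty$.

**Lemma 6.1 (Confinement).** *For $j\ge0$ and $t_j\le t<t_{j+1}$, the following hold.*

(i) *Every cell with $x_1<a_j$ outside the inner lines of stage $j$ is blank.*

(ii) *Every cell with $x_1\ge a_j$ is calm, except possibly for cells to the left of $a_{j+1}$ in the rim lines of stage $j+1$. Those cells are blank.*

*Consequently, the head and the devices in $\{x_1\ge a_j\}$ operate as described above.*

*Proof.* We use induction on $t$. Claim (i) holds at time $t_j$, because until then work and cargo to the left of $a_j$ have been confined to lines with $\|y\|_\infty\le R_{j-1}<R_j$. For $j=1$ they have been confined to the initial walk of the head along an inner line.

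Nothing enters $\{x_1\ge a_j\}$ from the left. Indeed, cargo and keys move left, the inner lines have walls, and all other lines are blank to the left of $a_j$ by (i).

Within this half-space, the only running pendulums are those of stage $j$, and they lie to the left of $a_{j+1}$. Walls of stage $j+1$ can reflect feed, but only on their left. So the taps of stage $j+1$ receive no left-moving feed and emit nothing. As in Section 6.1, cargo generates no keys here. Keys emitted by the taps and fences of stage $j$ leave the half-space before they act. The only other keys come from the fences of stage $j+1$. They travel along lines that the machine has not used to the left of $a_{j+1}$, and there they swap zeros. This proves (ii).

It remains to maintain (i). No work or cargo crosses $a_j$ leftward outside the inner lines, since the other lines have no running pendulums and the head stays to the right. The only remaining route is a transverse exchange between an inner line and a rim line of stage $j$.

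The rim lines have always been blank to the left of $a_j$, so the keys emitted by their fences travel unchanged. In step $t$, the cells of these lines with
$$a_j-5(t-\tau_j)\le x_1<a_j$$
are therefore not calm. We have $\tau_j\ge a_j$, since the head had to walk to $a_j$, and $t\ge6\tau_j$ by (6.1). Hence this range contains all $x_1\in[-4t,a_j)$, and no exchange with a rim line occurs there. For $x_1<-4t$, both endpoints of any transverse edge are blank by Lemma 2.1(ii). Thus (i) persists. ∎

## 7. Equidistribution from a single cell

Let $\xi$ be the evolution of the rule of Section 6 from its seed. Put $B_j=[-j,j]^d$ and
$$\varepsilon_j=e^{-M_j}+|B_j|\,2^{-m_j}.$$
Since $M_j\ge m_j\ge4j$, we have $\varepsilon_j\to0$.

**Lemma 7.1 (One period).** *Let $t$ be uniform on $\Pi_j$ consecutive times in $[s_j+v_j,s_{j+1})$. Then the law of $\xi_t|_{B_j}$ is within $\varepsilon_j$ of uniform.*

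*Proof.* All pendulums of stage $j$ are running by time $s_j+v_j-m_j-2a_{j+1}$. Their pulses reach the half-space $\{x_1<a_j\}$ in fewer than $2a_{j+1}$ steps. Until time $s_{j+1}$ there is no wall to the right of $a_j$, so no feed is reflected back toward the taps. By Lemma 6.1, throughout steps $t-m_j+1,\dots,t$ the input to this half-space in the inner lines has the form (5.1), with phases that do not depend on $t$. By Lemma 5.1, its law is within $e^{-M_j}$ of uniform.

Because of the walls, the inner lines of the half-space obey the rules of the driven system. All other lines are at distance greater than $m_j$ from $B_j$, so by Lemma 2.1(i) they do not affect $B_j$ during these steps. Translate $a_j$ to $0$ and apply Corollary 4.2, with $D=a_j+j$, $m=m_j$, and initial configuration $\xi_{t-m_j}$. ∎

*Proof of Theorem 1.1.* The rule is a reversible CA by Lemma 2.1, and its seed has one nonzero cell.

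Given $T\ge s_1$, choose $j$ with $s_j\le T<s_{j+1}$. For each $i\le j$, divide as much as possible of $[s_i+v_i,\min(s_{i+1},T))$ into blocks of $\Pi_i$ consecutive times. By (6.1), the number of times in $[0,T)$ that belong to no block is at most
$$s_1+\sum_{i\le j}(v_i+\Pi_i)\le s_1+\frac Tj.$$

Fix a pattern $u\in\mathcal A^B$ and $\varepsilon>0$. Choose $i_0$ so that $B\subseteq B_i$ and $\varepsilon_i\le\varepsilon$ for all $i\ge i_0$. By Lemma 7.1, the frequency of $u$ in every block with $i\ge i_0$ is within $\varepsilon$ of $|\mathcal A|^{-|B|}$. The other blocks end before time $s_{i_0}$. Hence
$$\left|\frac1T\#\{0\le t<T:\xi_t|_B=u\}-|\mathcal A|^{-|B|}\right|\le\varepsilon+\frac{s_1+s_{i_0}}T+\frac1j.$$
As $T\to\infty$ we have $j\to\infty$, and $\varepsilon$ was arbitrary. ∎

Corollary 1.2 follows, since every pattern occurs in its own position with positive frequency.

## Open problems

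(i) Is there an equidistributed, or even universal, evolution from a seed with only two states? Our proof needs a separate fast register for the keys, so it does not survive a simple recoding.

(ii) The convergence in Theorem 1.1 is extremely slow. Is there a rule and a seed for which every pattern on $[-j,j]^d$ appears by time $\exp(O(j^d))$?

(iii) Is there a rule whose evolution from every nonzero seed is equidistributed? Is there one for which this holds with probability tending to $1$ for a uniformly random seed in a large box?

(iv) Can percolation of information be used to prove equidistribution for a rule that was not designed for the purpose, such as *Rule 30* or multiplication by $3/2$?
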